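# Mass and thickness laws for dendrites grown by alternating-current electropolymerization

Claude

*Autonomous unpublished manuscript*

## Abstract

Conducting polymer dendrites grown under an alternating voltage are bulky at low frequency and wire-like at high frequency. Mesoscale simulations reproduce this trend but give no quantitative law. Here we prove such laws for a lattice model with a filtered signal and an attachment threshold. In three dimensions, whatever the particle motion, the deposit in a region of radius r away from the other electrode contains at most Cr/θ² sites, where θ is the ratio of threshold to filtered amplitude. This gives a cross-section at most of order f⁻² at frequency f. We also prove a lower bound on the mass under a supply assumption, and a cut-off frequency for connection. We then treat a continuum model in laboratory units, with the charging of an arbitrarily shaped deposit computed self-consistently. Its volume is at most proportional to its length divided by f, up to the square root of a logarithm. A wire that has stopped thickening has radius proportional to f^(−1/2), up to logarithms.

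## Introduction

Hardware that grows its own connections needs a rule linking the electrical signal to the connection it produces. Alternating-current electropolymerization of PEDOT is a candidate for such hardware. Koizumi et al. grew fibers from bipolar electrodes [1]. Akai-Kasaya et al. used such wires as synapses and reported an empirical law between diameter and frequency [2]. Janzakova et al. mapped the effects of frequency, amplitude and offset [3]. Baron et al. recently studied growth through resistive loads [4] and in other solvents [5].

Theory has remained largely numerical. Kumar et al. simulated charged particles in a two-dimensional Laplace field, with a charging double layer and voltage-dependent attachment [6]. They recovered the transition to wires and attributed it to particles gathering between the tips. They left the conversion to experimental units open. Ciccone et al. tested an electrochemical model by Monte Carlo simulation [7]. The qualitative idea that incomplete charging confines the reaction to tips belongs to this earlier literature.

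Thresholds have also been studied in dielectric breakdown [8]. Arian et al. predicted from multifractal scaling, and confirmed numerically, a crossover to spiky patterns and a possible arrest [9]. Our lattice proofs use two known ideas. One is that an attachment raises the capacity by the square of the local field, used by Halsey [10] and made rigorous by Losev and Smirnov [11]. The other is Kesten's counting of branches [12].

We turn the frequency trend of [6] into theorems, in both two and three dimensions. To our knowledge, the mass bounds for threshold growth and the continuum estimate behind them (Lemma 2) are new. We first set out the models, then compare the resulting laws with observations, and finally give predictions. No simulations or experiments are reported. The letters c and C denote positive absolute constants.

## Results and Discussion

### Proposed modeling methodology

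**Lattice model.** The liquid is a box in Z^d, with d = 2 or 3 and insulating walls. Distances are in the maximum norm. Two sites *touch* if they are at distance one, so diagonal attachment is allowed, as in [6]. The electrodes, including their deposits, are sets A and B, initially A₀ and B₀.

Let h be harmonic, with h = 0 on A and h = 1 on B. The cell conductance is

$$K(A,B)=\min\Big\{\mathcal E(u)=\sum_{\text{edges }xy}(u(x)-u(y))^2:\ u|_A=0,\ u|_B=1\Big\}=\mathcal E(h).$$

The charging and attachment rules are described only in words in [6], and we formalize them as follows. The signal passes through a low-pass filter with time constant τ. Take a symmetric square wave with levels V₀ ± V. In the periodic regime, its filtered peak u about the offset satisfies u = V − (V + u)e^(−1/2fτ). For a threshold voltage V_th, we therefore define

$$\theta_A=\frac{V_{th}}{V\tanh(1/4f\tau)+V_0},\qquad \theta_B=\frac{V_{th}}{V\tanh(1/4f\tau)-V_0}.\tag{1}$$

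An electrode whose denominator is below V_th does not grow. At zero offset, θ ≥ 4fτV_th/V, with asymptotic equality at high frequency. Sites attach one at a time, with h recomputed after each, subject to the following rule.

**(T)** A site x touching A can join it only if h(x) ≥ θ_A. A site touching B can join it only if 1 − h(x) ≥ θ_B.

| Parameter | Simulation [6] | Present lattice model |
|---|---|---|
| Dimension | 2 | 2 or 3 |
| Electrode spacing | 20 pixels | g |
| Threshold | 2 units | V_th |
| Charging time | 5 steps | τ |
| Particle number, noise, mobility | 50, 0.3, 0.1 | arbitrary, except in Theorem 2 |

**Lemma 1.** *If a free site x touches A, then K(A ∪ {x}, B) − K(A, B) ≥ h(x)².*

*Proof.* Let h′ be the new potential and v = h′ − h. Since v vanishes on A ∪ B and h is harmonic elsewhere, 𝓔(h′) = 𝓔(h) + 𝓔(v). Now v(x) = −h(x), and v vanishes at a site touching x. These two sites are opposite corners of an edge, a square or a cube, whose resistances are 1, 1 and 5/6. Hence 𝓔(v) ≥ h(x)². ∎

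**Continuum model.** A single time constant ignores the dependence of charging on shape. PEDOT:PSS stores charge throughout its volume [13], so we also use the porous-electrode equation in three dimensions:

$$\sigma\,\Delta\zeta=c_v\,\mathbf 1_P\,\partial_t\zeta,\qquad \ell=\sqrt{\frac{\sigma}{2\pi f c_v}}.\tag{2}$$

Here P is the region filled by polymer, c_v its capacitance per volume, and ζ the potential of the electrode relative to the local electrolyte. The ionic conductivity σ is taken to be uniform, and Faradaic current is neglected.

Growth is slow compared with the signal, so ζ is periodic. It may have any waveform of zero mean. Let ρ(x) be its root mean square. The set P increases, with continuously varying volume, and a point x can be added only when ρ(x) ≥ V_th. Its shape and the transport of material are otherwise arbitrary.

Fix a ball D of radius 2R on a neighborhood of which (2) holds, so that it contains no metal and no deposit of the other electrode. Let V bound ρ in D throughout growth, and put θ = V_th/V ≤ 1. Let P′ be the part of P in the concentric ball of radius R.

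Lemma 1 has no direct analogue here, because increments of the admittance have a phase and can cancel. The next lemma replaces the alternating problem by a real one that is monotone in P.

**Lemma 2.** *Use units ℓ = V = 1 and let R ≥ 1. Put H = ln(10⁴R³/θ²) and λ = 1/(3√H). Let W solve ΔW = λ1_{P′}W in D, with W = 1 on ∂D. Then ρ(x) ≥ θ implies W(x) ≥ θ/8.*

*Proof.* Put L = ln(e/θ) ≤ H and p = 1 + 1/L ≤ 2. Since θ^p ≥ θ/e and 1/(2e) − 1/20 > 1/8, it suffices to prove

$$W(x)\ge \tfrac12\rho(x)^p-\theta/20.\tag{3}$$

The suitably normalized harmonics of ζ satisfy Δu_n = in1_P u_n for n ≥ 1, and ρ² = Σ|u_n|². They decouple, so we may keep finitely many and pass to the limit in (3). To avoid zeros, append a constant component u₀ = η > 0 and include it in ρ. Terms that vanish as η → 0 are written o(1).

*Step 1: local inequalities.* Write the vector (u_n) as ρν, with |ν| = 1. Since Re(ū_nΔu_n) = 0, we have Δρ = ρ|∇ν|². The field

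$$j=\sum_{n\ge1}n^{-1}\,\mathrm{Im}(\bar u_n\nabla u_n)$$

satisfies ∇·j = 1_P(ρ² − η²) and |j| ≤ ρ²|∇ν|. Set F = ρ^p and J = ρ^(p−2)j, and let

$$E=\Delta F=p\rho^p|\nabla\nu|^2+p(p-1)\rho^{p-2}|\nabla\rho|^2\ge0 .$$

The cross term in ∇·J has size at most ρ^(p−1)|∇ρ||∇ν| ≤ √L E/2. Therefore

$$|J|^2\le FE,\qquad \mathbf 1_PF\le\nabla\!\cdot J+\tfrac12\sqrt L\,E+\eta^p.\tag{4}$$

*Step 2: comparison.* Let G be the Dirichlet Green function of −Δ + λ1_{P′} in D, with pole x. Then 0 ≤ G(y) ≤ 1/(4π|x − y|). Since F ≤ 1 + o(1), Green's formula gives

$$Y:=F(x)+\int GE\ \le\ W(x)+\lambda\int_{P'}GF+o(1).\tag{5}$$

Take a = θ/(100R³) and b = 100/θ, so that ln(b/a) = H. Split

$$G=\min(G,a)+\hat G+(G-b)_+,\qquad \hat G=\min(G,b)-\min(G,a).$$

The first and last pieces contribute at most (4π/3)aR³ + (4πb)⁻²/2 + o(1) to (5). This is at most θ/20 + o(1).

*Step 3: a weighted gradient bound.* Let Φ be the C¹ convex function that vanishes on [0, a], has Φ″(t) = 1/t on (a, b), and is linear beyond b. Then 0 ≤ Φ′ ≤ H and Φ(t) ≤ Ht. Since ΔG = λ1_{P′}G − δ_x,

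$$\Delta\Phi(G)\ge\Phi''(G)|\nabla G|^2-H\delta_x .$$

The function Φ(G) has compact support in D. Testing against F gives

$$I:=\int_{a<G<b}F\,\frac{|\nabla G|^2}{G}\le HF(x)+\int\Phi(G)E\le HY.$$

*Step 4: absorption.* Multiply the second inequality of (4) by Ĝ, which is nonnegative, Lipschitz and compactly supported. Integration by parts and the Cauchy–Schwarz inequality give

$$\int_{P'}\hat GF\le\Big(I\int GE\Big)^{1/2}+\tfrac12\sqrt L\,Y+o(1)\le\tfrac32\sqrt H\,Y+o(1).$$

By the choice of λ, (5) becomes Y ≤ W(x) + Y/2 + θ/20 + o(1). Since F(x) ≤ Y < ∞, this proves (3). ∎

### Comparison of modeling results with experimental observations

**High frequency.** We begin with the wires observed in [3] and simulated in [6]. Let n_A and n_B count the deposited sites, and let K₀ be the initial conductance.

**Theorem 1.** *Every lattice growth obeying (T) has the following properties.*

*(a) θ_A²n_A + θ_B²n_B ≤ K − K₀.*

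*(b) While B is at distance at least 2r + 3 from a site y, the number of sites deposited on A within distance r of y is at most*

$$24(2r+3)/\theta_A^2\quad(d=3),\qquad 12/\theta_A^2\quad(d=2).$$

*Proof.* Part (a) is the sum of Lemma 1 over all attachments to both electrodes.

For (b), let A′ be the part of A within distance r + 1 of y. Let B′ consist of all sites at distance at least 2r + 3 from y. By the maximum principle, the potential of (A′, B′) is at least h. Each counted site touches A′, so it raises K(A′, B′) by at least θ_A². Other attachments cannot lower this conductance.

At most 2d(2k + 1)^(d−1) edges join the shells at distances k and k + 1 from y. Optimizing over trial functions that are constant on shells gives

$$K(A',B')\le 2d\Big/\sum_{k=r+1}^{2r+2}(2k+1)^{1-d}.$$

By integral comparison, the sum is at least 1/[4(2r + 3)] for d = 3, and at least (ln 2)/2 for d = 2. ∎

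In three dimensions the mass is thus at most linear in the radius, at every place and every scale. At zero offset, the mean cross-section is at most C(V/fτV_th)². The number of disjoint branches running from distance r/2 to distance r is at most C/θ², whatever r is. Gathering of particles between the tips may help wires to form, but it is not needed for this conclusion.

The simulation in [6] uses a sigmoid instead of a sharp threshold. Theorem 1 then still counts the attachments that satisfy (T), because the others only raise the conductance. If a contact violating (T) sticks with probability at most ε, the expected number of other attachments is at most ε times the expected number of contacts.

**Low frequency.** A lower bound on the mass requires that particles reach the active sites. We assume:

**(S)** Given the past, and given that the next attachment is to A, its site is chosen among those allowed by (T) with probability proportional to a weight w(x). The weights satisfy h ≤ w ≤ Γh for d = 2, and h ≤ w ≤ Γ for d = 3, where Γ is fixed.

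This includes arrival proportional to the local field. It is an assumption, and we do not derive it from the particle dynamics of [6].

Take a cubic or square cell of side between 4g and 10g, with g ≥ 8. Two wires, each at least g long, lie on its central axis and face each other across a gap g. Stop the run when a deposit first reaches distance R = ⌊g/4⌋ from its wire.

**Theorem 2.** *In every run, n_A ≤ Cg^(d−2)/θ_A². Under (S), the probability that A stops the run with |A| ≤ M is at most |A₀|2^(−R), where*

$$M=c\,\frac{g}{\ln g}\min\Big(\frac g\Gamma,\frac1{\theta_A}\Big)\quad(d=3),\qquad M=c\min\Big(\frac{g^{3/2}}\Gamma,\frac1{\theta_A}\Big)\quad(d=2).$$

*Proof.* The gap remains at least g/2. The trial function min(1, 2 dist(·, A)/g) gives K ≤ Cg^(d−2), and Theorem 1(a) gives the upper bound.

We next bound K₀ from below by constructing a unit flow. Emit current 1/g from each of the last g sites of one wire, and spread it evenly over a transverse section of side g. Carry it parallel to the axis and collect it in the same way on the other wire. Spreading costs energy O(g⁻¹ ln g) for d = 3 and O(1) for d = 2. Axial transport costs O(g^(2−d)). Thomson's principle gives K₀ ≥ cg/ln g for d = 3 and K₀ ≥ c for d = 2.

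The current K ≥ K₀ is the sum of h over the outer ends of the edges leaving A. There are at most 2d|A| such edges, and each edge ending at a forbidden site carries less than θ_A. Hence

$$\sum_xw(x)\ge \frac{K_0}{2d}-\theta_A|A|\ge\frac{K_0}{4d}\qquad\text{while }|A|\le M.$$

For d = 3, w ≤ Γ. For d = 2 we use the discrete Beurling estimate [14]: a walk started beside a set that is connected through touching sites and has diameter at least 2R reaches distance R before hitting it with probability at most CR^(−1/2). The walls are removed by reflection. This gives w ≤ CΓg^(−1/2). In both cases, a prescribed site is chosen with conditional probability at most some q satisfying Mq ≤ R/(52e), provided c is small enough.

If A stops the run, tracing its attachments backward yields a touching chain x₀, …, x_R, with x₀ in A₀ and the other sites deposited in order. There are at most |A₀|26^R such chains. If |A| ≤ M, there are at most (eM/R)^R choices for their positions in the sequence of attachments to A. The probability is therefore at most |A₀|(26eMq/R)^R ≤ |A₀|2^(−R). ∎

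For fixed Γ, this separates two regimes.

- **Three dimensions.** The mass is at least of order g²/ln g when θ ≤ 1/g. It is at most of order g when θ is fixed.
- **Two dimensions.** The mass is at least of order g^(3/2) when θ ≤ g^(−3/2). It is at most of order g when θ ≥ g^(−1/2).

By (1), raising the frequency carries a strongly driven cell from the first regime to the second.

**Thickness in laboratory units.** We now turn to the continuum model.

**Theorem 3.** *For R ≥ ℓ, the volume deposited in the inner ball of radius R satisfies*

$$\mathrm{Vol}\le C\Big(\frac{V}{V_{th}}\Big)^{2}\frac{\sigma}{f c_v}\,R\,\sqrt{\ln\frac{eRV}{\ell V_{th}}}\,.\tag{6}$$

*Proof.* Use the units and notation of Lemma 2, and set

$$Q(P')=\min_{w|_{\partial D}=1}\Big(\int_D|\nabla w|^2+\lambda\int_{P'}w^2\Big).$$

The minimizer is W. The radial harmonic trial function that vanishes on the inner ball gives 0 ≤ Q ≤ 8πR.

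Consider two stages P₁ ⊂ P₂ of P′, with minimizers W₁ and W₂. Using W₂ as a trial function for P₁ gives

$$Q(P_2)-Q(P_1)\ge\lambda\int_{P_2\setminus P_1}W_2^2 .$$

Also (−Δ + λ1_{P₁})(W₁ − W₂) = λ1_{P₂∖P₁}W₂. The bound on the Green function then gives 0 ≤ W₁ − W₂ ≤ C|P₂∖P₁|^(2/3).

Divide the growth into stages of volume at most δ. Each point had W ≥ θ/8 when it was deposited, by Lemma 2. At the end of its stage it therefore has W ≥ θ/8 − Cδ^(2/3). Summing over stages and letting δ → 0 gives λ(θ/8)² Vol ≤ 8πR. Restoring units gives (6). ∎

For a single wire there is a matching lower bound. Consider an isolated deposit in an unbounded electrolyte, contacted by a lead of negligible size. Let V be the applied root-mean-square voltage. Then ρ ≤ V, because ρ is subharmonic.

**Corollary.** *Let the signal be sinusoidal or a symmetric square wave, and let θ ≤ 4/5. Suppose a solid cylindrical wire has been grown, with radius r and length R ≥ max(r, ℓ). Suppose it has stopped thickening, in the sense that ρ < V_th somewhere on its surface. Then*

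$$\frac{c\,\ell}{\ln^{1/2}(eR/\ell)}\ \le\ r\ \le\ \frac{C\ell}{\theta}\,\ln^{1/4}\frac{eR}{\theta\ell}.\tag{7}$$

*Proof.* The upper bound follows from Theorem 3. For the lower bound, let u be the fundamental harmonic, normalized to 1 at infinity. It satisfies |u| ≤ 1 and

$$u(x)=1-\frac{i}{\ell^2}\int_P\frac{u(y)\,dy}{4\pi|x-y|},\qquad\text{so}\qquad |u|\ge1-C\frac{r^2}{\ell^2}\ln\frac{eR}{r}.$$

The fundamental carries at least 0.9 of the applied root-mean-square voltage. Thus ρ < V_th forces |u| < 8/9, and so r² ln(eR/r) ≥ cℓ². The left side increases with r for r ≤ R, which gives the lower bound. ∎

The same estimate shows that the threshold permits any growth inside a cylinder whose radius is the left side of (7). The powers of R and f in (6) are therefore optimal.

The power of V/V_th is optimal too. Under a sinusoidal signal, a ball of radius r has surface value u = tanh(kr)/(kr), with k = e^(iπ/4)/ℓ. For small θ it can grow to a radius of order ℓ/θ, where its volume is of order ℓ²r/θ².

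For illustration, take c_v = 39 F cm⁻³ [13] and assume σ = 10⁻² S m⁻¹. Then ℓ is 1.4 µm at 20 Hz and 0.2 µm at 900 Hz. This is comparable to the micrometer scale of the observed dendrites, which become thinner over this range [3].

Lumped charging gives a thickness ceiling proportional to f⁻¹, whereas volumetric charging gives f^(−1/2). The measured exponent also depends on the cell: Janzakova et al. contrast a quadratic relation in [2] with a linear one in their own set-up. We have not fitted either data set.

**Voltage offset.** By (1) and Theorem 1, the mass ceilings on the two electrodes scale as [V tanh(1/4fτ) ± V₀]². An offset raises one and lowers the other, in the direction seen in [3] and [6]. Electrode B cannot grow at all once V₀ > V tanh(1/4fτ) − V_th. The offset needed to guarantee one-sided growth thus decreases with frequency.

### Modeling predictions

**Cut-off frequency.** In the lattice model, the threshold also limits the distance that can be bridged.

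**Theorem 4.** *Let the initial gap be g ≥ 9, the offset zero, and let growth obey (T). Whatever the particle motion, the gap never shrinks to g/3 if*

$$f>\frac{CV}{\tau V_{th}}\,g^{-1/2}\quad(d=2),\qquad f>\frac{CV}{\tau V_{th}}\,(\ln g)^{-1/2}\quad(d=3).$$

*Proof.* If the gap shrinks to g/3, one deposit, say that of A, is the first to reach distance R = ⌊g/3⌋ − 1 from its initial electrode. It contains a chain x₀, …, x_R as in Theorem 2, and B is still at distance at least 2R + 3 from x₀. For d = 2, Theorem 1(b) gives Rθ² ≤ 12.

For d = 3, let B be the other electrode at that moment. Apply Lemma 1 and the maximum principle to the successive initial segments of the chain. This gives Rθ² ≤ K(chain, B).

Let m = ⌊log₂R⌋. For 0 ≤ k < m, let v_k rise linearly from 0 to 1 as the distance to the chain goes from 2^k to 2^(k+1). The edges on which it varies lie in at most 2R/2^k cubes of radius 3·2^k, so 𝓔(v_k) ≤ CR. Different v_k vary on disjoint edges, so their average is a trial function of energy at most CR/m. Hence θ² ≤ C/ln R.

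In both dimensions the claim follows from θ ≥ 4fτV_th/V. ∎

This argument is a form of the Beurling estimate, close to the one in [11]. The orders are optimal. Inside a surrounding counter electrode at distance g, the tip of a straight needle has h ≥ cg^(−1/2) for d = 2 and h ≥ c(ln g)^(−1/2) for d = 3. These are the known escape probabilities from a half-line [15].

A planar simulation therefore greatly overstates how the cut-off depends on the gap. An upper frequency limit is observed experimentally and has tentatively been attributed to ion motion [5]. Theorem 4 shows that charging with a threshold is enough to produce one.

**Concentration, scattering and conductivity.** Particle number and noise do not enter Theorems 1, 3 or 4. Increasing them can bring a deposit closer to its ceiling but cannot raise that ceiling. This is consistent with the saturation of density with particle number in [6]. Raising the voltage does raise the ceiling, in line with the greater branching reported in [4]. Equation (2) contains σ and f only through σ/f, so doubling the conductivity should offset the thinning caused by doubling the frequency.

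**Limitations.** The constants are not optimized. At g = 20, the asymptotic bounds indicate only trends, although Theorem 1(a) can be checked on any run. Theorem 2 proves a large mass at low frequency but does not distinguish a fractal from a compact deposit. Its two bounds also differ in the power of θ. Completion times are not treated. Faradaic currents, and a different ionic conductivity inside the polymer, lie outside Theorem 3.

## Conclusion

An attachment threshold makes each deposited site raise the cell conductance by a definite amount, while geometry limits that conductance. For the lattice model, this proves the change from bulky to wire-like growth, with explicit dependence on frequency, amplitude and offset. The wire bound and the cut-off frequency hold for every particle dynamics. With self-consistent volumetric charging, the deposited volume remains linear in the length up to a logarithmic factor. The radius of a mature wire is then set by √(σ/fc_v), which can be computed from independently measured quantities.

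## References

1. Y. Koizumi et al., *Nat. Commun.* 7, 10404 (2016).
2. M. Akai-Kasaya et al., *Jpn. J. Appl. Phys.* 59, 060601 (2020).
3. K. Janzakova et al., *Nat. Commun.* 12, 6898 (2021); arXiv:2102.00784.
4. A. Baron, B. Hafsi, E. H. Balaguera, S. Pecqueur, arXiv:2607.27561.
5. A. Baron, E. Cechosz, K. Szaciłowski, E. H. Balaguera, S. Pecqueur, arXiv:2611.27480.
6. A. Kumar, K. Janzakova, Y. Coffinier, S. Pecqueur, F. Alibart, "Theoretical modeling of dendrite growth from conductive wire electro-polymerization," arXiv preprint (2021).
7. G. Ciccone et al., "Growth and design strategies of organic dendritic networks," *Discover Materials* (2022).
8. H. J. Wiesmann, H. R. Zeller, *J. Appl. Phys.* 60, 1770 (1986).
9. E. Arian, P. Alstrøm, A. Aharony, H. E. Stanley, *Phys. Rev. Lett.* 63, 2005 (1989).
10. T. C. Halsey, *Phys. Rev. Lett.* 59, 2067 (1987).
11. I. Losev, S. Smirnov, "How long are the arms in DBM?," arXiv:2307.14931.
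12. H. Kesten, *J. Phys. A* 20, L29 (1987).
13. J. Rivnay et al., *Sci. Adv.* 1, e1400251 (2015).
14. G. F. Lawler, V. Limic, *Electron. J. Probab.* 9, 846 (2004), extending H. Kesten, *Stochastic Process. Appl.* 25, 165 (1987).
15. G. F. Lawler, *Intersections of Random Walks* (Birkhäuser, 1991), Section 2.4.
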